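# A sum rule for inverse neutrinoless double beta decay (and related ΔL = 2 processes)

Claude

*Autonomous unpublished manuscript*

**Abstract.** I derive a sum rule connecting the tree-level amplitude for $\ell^-\ell^-\to W^-W^-$ to the one-loop light-neutrino mass. It holds for any number of singlet neutrinos, with any masses and CP phases. It gives an upper bound on the cross section which does not grow with energy and is linear in the light mass, taken over rescaled copies of the model. The linear power is optimal. If the singlets are heavier than the $Z$ and perturbatively coupled, and the smallness of the light mass survives a common downward rescaling of all neutrino mass terms, the cross section is below $1.8\times10^{-4}$ fb for electrons and $5.7\times10^{-5}$ fb for muons. With the usual discovery criterion, the required energies rise from 2 TeV and 0.5 TeV to at least 26 TeV and 47 TeV.

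---

Neutrinoless double beta decay ($\beta\beta_{0\nu}$) probes the Majorana neutrino propagator at a momentum of about 100 MeV. The inverse reaction, $e^-e^-\to W^-W^-$ [1], would probe it at the TeV scale. Bélanger, Boudjema, London and Nadeau [2,3] found that the nuclear limit hides this reaction below $\sqrt s\simeq2$ TeV unless the model is contrived, whereas $\mu^-\mu^-\to W^-W^-$ might be seen at 500 GeV.

This leaves three openings: higher energies, muon beams, and cancellations among several neutrinos. All have been pursued [4–7]. In particular, Asaka and Tsuyuki [6] showed that three singlets can give 17 fb at 3 TeV, if the radiative light-neutrino mass is tuned away.

One expects the light masses to restrict all three openings, since any ΔL = 2 amplitude induces a Majorana mass [8]. Kersten and Smirnov [9] and, for any number of singlets, Moffat, Pascoli and Weiland [10] showed that *exactly* massless neutrinos imply lepton-number conservation, barring tuning. Ref. [10] gives no bound for nonzero masses and leaves the collider implications open. The suppression has been studied for two singlets [11], while it has recently been argued that large lepton-number violation can be natural [12]. I know of no quantitative bound from the light masses that covers a general spectrum. The purpose of this paper is to prove one, Eq. (16) below.

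Consider the standard model with $n$ singlet fermions and no Higgs triplet. The neutrino mass matrix is

$$
\mathcal M=\begin{pmatrix}0&m_D\\ m_D^T&M_R\end{pmatrix}=U\,{\rm diag}(M_i)\,U^T ,
\tag{1}
$$

with $U$ unitary. Fix a flavour $\ell$ and put $c_i=U_{\ell i}^2M_i$. Sums run over all massive tree-level eigenstates, light and heavy. The zero block in Eq. (1) gives $\sum_i c_i=0$. Neutrino exchange at spacelike momentum squared $-q$ is then described by

$$
h(q)=\sum_i c_i\,p_{M_i}(q)=-q\sum_i\frac{c_i}{q+M_i^2},\qquad p_M(q)\equiv\frac{M^2}{q+M^2}.
\tag{2}
$$

This function is $O(q)$ at the origin and $O(1/q)$ at infinity. It therefore has a finite norm $\|h\|$ for the scalar product

$$
\langle f,g\rangle=\int_0^\infty\frac{dq}{q}\,f(q)^*g(q).
$$

The norm controls the cross section at every energy. Let $q=-t$, $q'=-u$ and $r=M_W^2/s$. Neglecting only the charged-lepton mass, the unpolarized tree-level result is [6]

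$$
\frac{d\sigma}{dq}=\frac{G_F^2}{16\pi s}\left[K(q)\frac{|h(q)|^2}{q^2}+K(q')\frac{|h(q')|^2}{q'^2}+2K_{tu}\frac{{\rm Re}\,h(q)h(q')^*}{qq'}\right],
\tag{3}
$$

where

$$
K(q)=(1-4r)q^2+4(1-2r)M_W^2q+4(1-r)M_W^4,\qquad K_{tu}=(1-4r)qq'+4rM_W^4 .
$$

The bracket is a sum of squared helicity amplitudes. It is thus a non-negative quadratic form in $h(q)/\sqrt q$ and $h(q')/\sqrt{q'}$, and its largest eigenvalue is at most its trace. Using $q+q'=s(1-2r)$ and $qq'=M_W^4+sp_T^2$, the trace is

$$
\frac{K(q)}q+\frac{K(q')}{q'}=s\,\chi(p_T),\qquad 
\chi(p_T)=(1-2r)\left[1+4r+\frac{4(1-r)M_W^4}{M_W^4+sp_T^2}\right].
\tag{4}
$$

We integrate over $p_T\ge p_0$, use the symmetry $q\leftrightarrow q'$, and extend the integral to all $q>0$. This gives

$$
\sigma\le\chi\,\frac{G_F^2}{8\pi}\,\|h\|^2,\qquad \chi\equiv\chi(p_0).
\tag{5}
$$

Two cases will be used below.

- With no cut, $\chi<5$.
- With $p_T\ge M_W$, $\chi\le1+6r$, which is less than 1.04 for $\sqrt s\ge1$ TeV.

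What constrains $\|h\|$? The same $c_i$ enter the light-neutrino mass through $Z$ and Higgs loops. At one loop, the $\ell\ell$ element of the light mass matrix is [13]

$$
m=m_{\rm tree}+\sum_ic_i\left[\kappa_ZF\!\left(\frac{M_i^2}{M_Z^2}\right)+\kappa_HF\!\left(\frac{M_i^2}{M_H^2}\right)\right],\qquad F(x)=\frac{x\ln x}{x-1}.
\tag{6}
$$

For $v=246.2$ GeV, $M_Z=91.19$ GeV and $M_H=125.2$ GeV,

$$
\kappa_Z=\frac{3M_Z^2}{16\pi^2v^2}=2.606\times10^{-3},\qquad \kappa_H=\frac{M_H^2}{16\pi^2v^2}=1.638\times10^{-3}.
$$

Since $m$ is a single number, it can always be cancelled by hand, so we must say what is meant by a contrived model. I adopt the test of Ref. [10]. Replace $\mathcal M$ by $\lambda\mathcal M$, keeping the boson masses fixed. This preserves every mixing angle, phase, mass ratio, texture and symmetry of $\mathcal M$. If any of these explains why $m$ is small, the rescaled mass $m(\lambda)$ should remain small in units of $\lambda$. To make this quantitative, choose a reference mass $M_0>0$ and define

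$$
\hat m(M)=\left.\frac{m(\lambda)}{\lambda}\right|_{\lambda=M_Z/M},\qquad \bar m=\sup_{M\ge M_0}|\hat m(M)| .
\tag{7}
$$

I will normally take $M_0=M_Z$. Then $\lambda\le1$, and no coupling is ever increased. I call a model *stable* if $\bar m\le0.5$ eV, a value just above the KATRIN limit of 0.45 eV [14]. Cancellations in $\beta\beta_{0\nu}$ are allowed.

For example, take two singlets with $c_1=-c_2$ and massless light neutrinos at tree level, as in the texture of Ref. [12]. The function $F(e^z)=\frac z2+\frac z2\coth\frac z2$ is increasing and convex. It follows that $|m(\lambda)|/\lambda$ increases with $\lambda$, so that $\bar m=|m|$. For this model, stability is just the experimental limit on the one-loop mass.

We can now derive the sum rule. An elementary integration gives

$$
L(M^2)\equiv\sum_ic_iF\!\left(\frac{M_i^2}{M^2}\right)=\int_0^\infty dq\,\frac{h(q)}{q+M^2}.
\tag{8}
$$

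Both $m_{\rm tree}$ and the $c_i$ scale linearly with $\lambda$. With $\rho=M_H^2/M_Z^2$, we therefore have

$$
\hat m(M)=m_{\rm tree}+\kappa_ZL(M^2)+\kappa_HL(\rho M^2)=m_{\rm tree}+\int_0^\infty dq\,\frac{H(q)}{q+M^2},
\tag{9}
$$

where $H(q)=\kappa_Zh(q)+\kappa_Hh(\rho q)$.

Take any masses $\Lambda_j>0$ and any coefficients $d_j$ with $\sum_jd_j=0$. As in Eq. (2), the function $f=\sum_jd_jp_{\Lambda_j}$ equals $-q\sum_jd_j/(q+\Lambda_j^2)$. Equation (9) then gives

$$
\sum_jd_j^*\,\hat m(\Lambda_j)=-\langle f,H\rangle .
\tag{10}
$$

The tree-level mass has dropped out. The choice $f=h$ yields the sum rule

$$
-\sum_ic_i^*\,\hat m(M_i)=\int_0^\infty\frac{dq}q\left[\kappa_Z|h(q)|^2+\kappa_H\,h(q)^*h(\rho q)\right].
\tag{11}
$$

The left side contains only light-neutrino masses, each evaluated in the copy of the model where one neutrino is degenerate with the $Z$. The right side is quadratic in the collider amplitude, and its real part is positive because $M_H^2<3M_Z^2$.

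To see this, let $R={\rm Re}\langle h,H\rangle$. The measure $dq/q$ is scale invariant, so $\|H-\kappa_Zh\|=\kappa_H\|h\|$. The Cauchy–Schwarz inequality gives the first of the relations

$$
R\ge(\kappa_Z-\kappa_H)\|h\|^2,\qquad \|h\|\,\|H\|\le\gamma R,\qquad \gamma\equiv\frac{\kappa_Z}{\sqrt{\kappa_Z^2-\kappa_H^2}}<1.29 .
\tag{12}
$$

The second follows on squaring the same equality:

$$
2\kappa_ZR=\|H\|^2+(\kappa_Z^2-\kappa_H^2)\|h\|^2\ge2\sqrt{\kappa_Z^2-\kappa_H^2}\,\|h\|\,\|H\| .
$$

One difficulty remains. The states with $M_i<M_0$, which include the ordinary neutrinos, enter Eq. (11) at points not covered by $\bar m$. We replace them by one auxiliary state of mass $M_0$ and weight $c_0=\sum_{M_i<M_0}c_i$. That is, we write $h=h_>+h_<$, with

$$
h_>=c_0\,p_{M_0}+\sum_{M_i\ge M_0}c_i\,p_{M_i},\qquad h_<=\sum_{M_i<M_0}c_i\,(p_{M_i}-p_{M_0}).
$$

The coefficients in $h_>$ sum to zero, so Eq. (10) applies:

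$$
S\equiv|\langle h_>,H\rangle|=\Big|c_0^*\,\hat m(M_0)+\sum_{M_i\ge M_0}c_i^*\,\hat m(M_i)\Big|\le B\,\bar m,\qquad B\equiv\sum_i|U_{\ell i}|^2M_i .
\tag{13}
$$

For $h_<$, put $z=\ln(M_0/M)$. The integral used in Eq. (8) gives

$$
\|p_M-p_{M_0}\|^2=F(e^{2z})+F(e^{-2z})-2=2(z\coth z-1)\le\tfrac23z^2 ,
$$

and the triangle inequality then gives

$$
\|h_<\|\le\sqrt{\tfrac23}\;b,\qquad b\equiv\sum_{M_i<M_0}|U_{\ell i}|^2M_i\ln\frac{M_0}{M_i}.
\tag{14}
$$

Now $R\le S+\|h_<\|\,\|H\|$. By Eq. (12), either $\|h\|\le\gamma\|h_<\|$, or

$$
S\ge R\left(1-\frac{\gamma\|h_<\|}{\|h\|}\right)\ge(\kappa_Z-\kappa_H)\big(\|h\|-\gamma\|h_<\|\big)^2 .
$$

Since $\gamma\sqrt{2/3}<1.1$, in both cases

$$
\|h\|\le\sqrt{\frac{S}{\kappa_Z-\kappa_H}}+1.1\,b .
\tag{15}
$$

Equations (5), (13) and (15) prove the main result. *For every mass matrix of the form (1), every $M_0>0$ and every $s>4M_W^2$,*

$$
\boxed{\;\sigma(\ell^-\ell^-\to W^-W^-)\le\chi\,\frac{G_F^2}{8\pi}\left(\sqrt{\frac{B\,\bar m}{\kappa_Z-\kappa_H}}+1.1\,b\right)^2 .\;}
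\tag{16}
$$

The number of singlets does not appear, and no nuclear matrix element is needed. When $b$ is negligible, the bound reads

$$
\sigma\le\chi\,\frac{\sqrt2\,\pi G_F}{3M_Z^2-M_H^2}\,B\,\bar m
=2.18\times10^{-6}\ {\rm fb}\times\chi\,\frac{B}{1\ {\rm GeV}}\,\frac{\bar m}{1\ {\rm eV}} .
\tag{17}
$$

The massless case of Ref. [10] is the endpoint of this inequality. If $S=b=0$, then $h$ vanishes identically. So do its residues, and hence $\sum U_{\ell i}^2=0$ within each degenerate massive level. Repeating the argument with $c_i=U_{\ell i}U_{\ell'i}M_i$ gives the condition for a conserved lepton number found there. Equation (13) also shows that only finitely many specified values of $\lambda$ need to be tested.

How large can the right side of Eq. (17) be? Suppose that all singlets lie above $M_0=M_Z$. First, the global fit for an arbitrary number of heavy neutrinos [15] limits their total mixing, $\Theta_\ell^2=\sum_{\rm heavy}|U_{\ell i}|^2$, to

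$$
\Theta_e^2\le2.8\times10^{-3},\qquad\Theta_\mu^2\le2.8\times10^{-4}\qquad(95\%\ {\rm CL}).
$$

Second, Eq. (1) gives $\sum_i|U_{\ell i}|^2M_i^2=(m_Dm_D^\dagger)_{\ell\ell}=y_\ell^2v^2/2$, where $y_\ell^2$ is the sum of the squared moduli of the Yukawa couplings of $\nu_\ell$. Up to a light-neutrino term of order 1 eV, the Cauchy–Schwarz inequality yields

$$
B\le\Theta_\ell\,y_\ell\,v/\sqrt2 .
\tag{18}
$$

I allow couplings as large as $y_\ell^2=4\pi$. The square root in Eq. (16) is then at most about 4.1 MeV for electrons and 2.3 MeV for muons. Tree-level light masses below 0.5 eV give $b<14$ eV, and even keV values would be unimportant.

The results for stable models follow. The last two rows use the discovery criterion of Ref. [3], which is ten events in $80\,(\sqrt s/{\rm TeV})^2\ {\rm fb}^{-1}$.

| | $e^-e^-$ | $\mu^-\mu^-$ |
|---|---|---|
| Upper bound on $B$ | 32.7 GeV | 10.4 GeV |
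| Upper bound on $\sigma$, no cut, any $\sqrt s$ | $1.8\times10^{-4}$ fb | $5.7\times10^{-5}$ fb |
| Upper bound on $\sigma$, $p_T\ge M_W$, $\sqrt s\ge1$ TeV | $3.7\times10^{-5}$ fb | $1.2\times10^{-5}$ fb |
| $\sqrt s$ needed, no cut | > 26 TeV | > 47 TeV |
| $\sqrt s$ needed, $p_T\ge M_W$ | > 59 TeV | > 105 TeV |

Fully polarized beams would raise the cross sections by a factor of four. Singlets below $M_Z$ are also covered by Eq. (16). Since $M\ln(M_Z/M)\le M_Z/e$, a total mixing $\Theta_<^2$ in such states adds less than $0.4\ {\rm MeV}\times(\Theta_<^2/10^{-5})$ to the term $1.1\,b$. Alternatively, one can lower $M_0$, at the price of testing some $\lambda>1$.

For comparison, the electron bounds of Ref. [6] are $8.9\times10^{-3}\,{\rm fb}\,(\sqrt s/3\,{\rm TeV})^4$ for two singlets and $17\,{\rm fb}\,(\sqrt s/3\,{\rm TeV})^2$ for three or more. The first rests on $\beta\beta_{0\nu}$. Where it applies, it remains the stronger limit at about 1 TeV and below, but it grows rapidly and has no muon counterpart. The second is attained by tuned models, and at 3 TeV it exceeds the bound for stable ones by five orders of magnitude. Read in reverse, Eq. (17) says that 17 fb requires $\bar m>40$ keV.

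Could a milder notion of stability be used? Suppose we ask only that $|m(\lambda)|\le0.5$ eV for $\lambda\le1$, without dividing by $\lambda$. Then $|\hat m(M_i)|\le(M_i/M_Z)\times0.5$ eV in Eq. (13). Apart from the negligible light states, $B$ is replaced by $y_\ell^2v^2/(2M_Z)$, and

$$
\sigma\le3.7\times10^{-4}\,\chi\,y_\ell^2\ {\rm fb},
\tag{19}
$$

with no input on the mixing at all. On the other hand, finitely many derivatives at $\lambda=1$ cannot suffice. The conditions $\sum c_i=m(1)=m'(1)=\dots=m^{(k)}(1)=0$ are linear and homogeneous in the $c_i$, so they have solutions with $h\ne0$ once there are enough singlets.

The linear dependence on $\bar m$ may be surprising. For a single pair of singlets the amplitude is proportional to the light mass, and one might expect $\sigma\propto\bar m^2$ in general. I now show that no power higher than the first holds uniformly in the number of singlets.

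Any masses $M_j>0$ and weights $c_j$ with $\sum c_j=0$ and $\sum|c_j|/M_j<1$ come from a model of the form (1). Indeed, set $U_{\ell j}=\sqrt{c_j/M_j}$, add one massless state to normalize this row, and complete it to a unitary matrix. The other two flavours are left decoupled. Such a model has $m_{\rm tree}=0$, and $b=0$ if $M_0$ is the lightest singlet mass.

Fix $s\gg M_W^2$ and let $\Phi(w)$ be a compactly supported step function. At each of its jumps $w_j$, place a singlet with $M_j^2=se^{w_j}$ and with $c_j$ equal to the jump. Integration by parts gives

$$
h(se^x)=\int dw\,\Phi(w)\,P'(x-w),\qquad L(se^x)=\int dw\,\Phi(w)\,G'(x-w),
\tag{20}
$$

where $P(x)=1/(e^x+1)$ and $G(x)=x/(e^x-1)$. The quantity $B$ is the total variation of $\Phi$. Both $P'$ and $G'$ are bounded, so fine enough steps reproduce, uniformly in $x$ and to any accuracy, the results for the smooth profile

$$
\Phi(w)=\frac Ck\exp\left(ikw-\frac{w^2}{4\pi^2}\right).
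$$

Here $C$ is fixed and $k\to\infty$. The mixing and the Yukawa coupling tend to finite limits, which are small if $C$ is small.

In the first integral of Eq. (20), move the contour to ${\rm Im}\,w=2\pi$, crossing the pole at $w=x+i\pi$. In the second, move it to ${\rm Im}\,w=3\pi$, crossing the pole at $w=x+2\pi i$. The kernels are bounded on the new contours, so uniformly in $x$,

$$
h=2\pi i\,\Phi'(x+i\pi)+O(e^{-2\pi k}),\qquad L=-4\pi^2\,\Phi'(x+2\pi i)+O(e^{-3\pi k}).
$$

To leading order at large $k$, this gives

$$
|h|\simeq2\pi C\,e^{\frac14-\pi k-\frac{x^2}{4\pi^2}},\qquad \sup|L|\simeq4\pi^2C\,e^{1-2\pi k},\qquad B\simeq2\pi^{3/2}C .
\tag{21}
$$

By Eq. (9), $\bar m\le(\kappa_Z+\kappa_H)\sup|L|$, even if every $\lambda>0$ is tested. The interference term in Eq. (3) carries the phase $e^{ik\ln(q/q')}$ and becomes negligible by the Riemann–Lebesgue lemma. Thus

$$
\sigma\simeq\frac{G_F^2}{8\pi}\int_{-\infty}^0dx\,e^x|h|^2 .
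$$

Using $\int_{-\infty}^0e^{x-x^2/2\pi^2}dx\ge1-1/\pi^2$, we obtain

$$
\liminf_{k\to\infty}\ \frac{8\pi(\kappa_Z-\kappa_H)\,\sigma}{G_F^2\,B\,\bar m}\ \ge\ \frac{1-1/\pi^2}{2\pi^{3/2}\sqrt e}\;\frac{\kappa_Z-\kappa_H}{\kappa_Z+\kappa_H}>0.01 .
\tag{22}
$$

These models are not meant to be realistic. They attain a fixed fraction of the bound (17) while $\bar m\to0$, so its constant might be improved but its power of $\bar m$ cannot.

Let us turn to related ΔL = 2 processes. First, the proof applies unchanged to positive beams. It also applies to $e^-\mu^-\to W^-W^-$, with $c_i=U_{ei}U_{\mu i}M_i$ and $m$ the $e\mu$ element of the light mass matrix.

Second, by detailed balance, the cross section for $W^\pm W^\pm\to\ell^\pm\ell^\pm$ with any fixed $W$ helicities is at most $4/(1-4r)$ times the right side of Eq. (16). To the extent that the effective-$W$ approximation holds, the same suppression therefore affects $\gamma\gamma\to\mu^+\mu^+W^-W^-$ [2,3] and same-sign $WW$ fusion at hadron colliders [16].

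Finally, the argument has limits. It concerns spacelike exchange, and does not restrict on-shell heavy neutrinos, for which a small mass splitting can give unsuppressed lepton-number violation [17]. It does not cover Higgs triplets or new gauge bosons. Moreover, Eq. (16) is an exact relation between the tree-level cross section (3) and the one-loop mass (6). Applying it to nature assumes, as in Ref. [10], that higher orders do not cancel a large one-loop mass throughout the tested range of $\lambda$.

In summary, the one-loop neutrino mass bounds $\ell^-\ell^-\to W^-W^-$ for every singlet spectrum, flavour and energy. For stable, perturbative models with singlets above the $Z$, this closes the openings at multi-TeV energies, at muon colliders, and through cancellations in $\beta\beta_{0\nu}$. With unpolarized beams, ten events would take more than $50\ {\rm ab}^{-1}$ for electrons and $170\ {\rm ab}^{-1}$ for muons, whatever the energy. A signal would indicate either a numerical cancellation in the light-neutrino mass or physics beyond such singlets.
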